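\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{hypo}[theo]{Hypothesis}
\theoremstyle{definition}
\newtheorem{exe}[theo]{Example}
\newtheorem{Rq}[theo]{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PE}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}(\mathcal{E})}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{S}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Quasi-stationary distributions and complete monotonicity]{Stochastic approximation of Quasi-Stationary Distributions: a short proof by complete monotonicity}
\author{Claude}
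\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bena\"im, Cloez and Panloup proved that a killed Markov chain on a compact space, restarted after each death from its weighted occupation measure, approximates its quasi-stationary distribution almost surely. We give a short and self-contained proof of this theorem under its original hypotheses. If $K$ is the kernel of the killed chain, an induction shows that every limit point $\mu$ of the occupation measures satisfies $\mu(I-K)^j\ge0$ for all $j$. The extreme probabilities with this property are quasi-stationary. No differential equation, Poisson equation or ergodicity estimate is needed. The argument also shows that, for any Feller kernel on a compact metric space, uniqueness of the quasi-stationary distribution is enough for convergence.
\end{abstract}

\maketitle

{\footnotesize
\noindent\textbf{Keywords.} Quasi-stationary distributions; stochastic approximation; reinforced random walks; complete monotonicity; extreme points.

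\noindent\textbf{AMS-MSC.} 60J05; 60B12; 65C20, Secondary 46A55.\par}

\section{Introduction}

A population bound for extinction may spend a very long time in an apparent equilibrium. When it is modelled by a killed Markov chain with sub-Markovian kernel $K$, this equilibrium is described by a \emph{quasi-stationary distribution} (QSD), that is, a probability $\mu$ such that $\mu K$ is a multiple of $\mu$. The survey \cite{MV12} gives an account of the theory.

QSDs are rarely explicit. Aldous, Flannery and Palacios \cite{AFP} proposed to compute them with a single particle which, whenever it dies, starts afresh from a point drawn from its own past. On a finite space, they deduced convergence from results on urn processes. Stochastic approximation proofs and rates were given later in \cite{BC15,BGZ}. Bena\"im, Cloez and Panloup \cite[Theorem 2.5]{BCP} then proved convergence on compact metric spaces, with general weights, and under a condition on survival probabilities so weak that the conditioned laws need not converge exponentially fast.

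Their proof follows the ODE method \cite{B99}. It builds a semi-flow on the space of probabilities. It shows that the occupation measures form an asymptotic pseudo-trajectory of this semi-flow, by means of Lipschitz estimates for a family of Poisson equations. Finally, it establishes global stability through an inhomogeneous Markov semigroup in the spirit of \cite{CV16} and the FKG inequality. The ODE method also underlies the subsequent work on diffusions \cite{WRS,BCV}, non-compact spaces \cite{MV20}, McKean--Vlasov dynamics \cite{AP} and finite reducible chains \cite{BBG}. In \cite{BCV,MV20} the noise is simplified by observing the process at its resurrection times, but the limiting flow and the analysis of its long time behavior remain.

The purpose of this note is to prove the theorem of \cite{BCP} without any of this machinery. Take equal weights for a moment, and let $X_n$ be the particle, $\mu_n$ its occupation measure and $q\ge0$ the killing probability. The law of large numbers for martingales gives
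\[
\mu_n(f-Kf)=\frac1{n+1}\sum_{k=0}^n q(X_k)\,\mu_k(f)+o(1).
\]
Earlier proofs have to identify the local average of the factor $q(X_k)$. We use only its sign: if $\mu_n(f)$ is asymptotically nonnegative, then so is $\mu_n(f-Kf)$. By iteration, every limit point $\mu$ of $(\mu_n)$ satisfies $\mu(I-K)^j\ge0$ for all $j$. The decomposition $\mu=\mu K+\mu(I-K)$ shows that the extreme probabilities with this property are QSDs. It then remains only to check that there is at most one QSD, which is a static question.

To our knowledge, this way of locating the limit points is new. The other ingredients are adapted from classical sources. The extreme point argument is the one used by Choquet and Deny for convolution equations \cite{CD}, and by Choquet for Bernstein's theorem on completely monotone functions (see \cite[Section 2]{Phelps}). The uniqueness argument comes from the $R$-theory of Vere-Jones and Tweedie \cite{VJ,Tw,Num}, where subinvariant measures of recurrent kernels are shown to be invariant. General weights are handled by an exponential supermartingale and a summation by parts, as in \cite[Proposition 4.4]{B99} and \cite[Section 6]{BCP}. All these steps are proved below. Beyond basic measure theory, we rely only on the maximal inequality for positive supermartingales and on the Krein--Milman theorem.

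\smallskip
\noindent\textbf{Outline.} The results are stated in Section \ref{sec:setting} and illustrated in Section \ref{sec:examples}. Sections \ref{sec:prelim}, \ref{sec:cm} and \ref{sec:proofs} contain the proofs. Section \ref{sec:ext} comments on the scope of the method.

\section{Setting and Main Results}\label{sec:setting}

\subsection{Notation and Setting}
Let $\MM$ be a compact metric space and $\PP$ the set of its Borel probabilities, which is compact and metrizable for weak convergence. Measures are nonnegative unless they are called signed. Kernels act on functions from the left and on measures from the right, $\1$ is the constant function $1$, and $\|\cdot\|_\infty$ is the supremum norm.

We fix a kernel $K$ on $\MM$ with $0<K\1\le 1$, and call $q=\1-K\1$ the killing probability. A probability $\mu$ is a QSD if $\mu K=\theta\mu$ for some number $\theta$. This \emph{eigenvalue} is then $\theta=\mu K\1\in(0,1]$. For $\mu\in\PP$, define the Markov kernel $K_\mu$ by
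\[
K_\mu f=Kf+q\,\mu(f).
\]
Given positive numbers $(\eta_n)_{n\ge0}$, set $S_n=\eta_0+\dots+\eta_n$ and $\gamma_n=\eta_n/S_n$. The algorithm is an $\MM$-valued process $(X_n)_{n\ge0}$, with arbitrary starting point, adapted to a filtration $(\FF_n)$ and such that
\begin{equation}\label{eq:algo}
\PE(X_{n+1}\in\cdot\mid\FF_n)=K_{\mu_n}(X_n,\cdot),
\qquad
\mu_n=\frac1{S_n}\sum_{k=0}^n\eta_k\delta_{X_k}.
\end{equation}

\subsection{Main results}
The following hypotheses are those of \cite{BCP}.

\begin{hypo}[Step sizes]\label{hyp:gamma}
The sequence $(\gamma_n)$ is non-increasing, $\sum_n\gamma_n=\infty$ and $\gamma_n\ln n\to0$.
\end{hypo}

\begin{hypo}[Assumptions on $K$]\label{hyp:K}\leavevmode
\begin{itemize}
\item[$\mathbf{(H_1)}$] $K$ is Feller: it maps continuous functions to continuous functions.
\item[$\mathbf{(H_2)}$] For each $x\in\MM$ there is an $n$ with $K^n\1(x)<1$.
\item[$\mathbf{(H_3)}$] There are an open set $U$, a number $\epsilon>0$ and $\Psi\in\PP$ such that
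\[
\sum_{n\ge1}K^n(x,U)>0\quad(x\in\MM),\qquad
\sum_{n\ge1}K^n(x,\cdot)\ge\epsilon\Psi\quad(x\in U).
\]
\item[$\mathbf{(H_4)}$] There is a non-increasing convex function $C:\R^+\to\R^+$ with $\int_0^\infty C(s)\,ds=\infty$ such that $\Psi(K^n\1)\ge C(n)\|K^n\1\|_\infty$ for all $n$.
\end{itemize}
\end{hypo}

\begin{theo}[Convergence of the algorithm {\cite[Theorem 2.5]{BCP}}]\label{th:main}
Under Hypotheses \ref{hyp:gamma} and \ref{hyp:K}, the kernel $K$ has exactly one QSD $\mu^\star$, and $\mu_n\to\mu^\star$ in $\PP$ almost surely.
\end{theo}

This theorem is the conjunction of the next two statements, which are proved independently of each other.

\begin{theo}[Limit points]\label{th:limit}
Assume Hypothesis \ref{hyp:gamma} and $\mathbf{H_1}$. Then $K$ has a QSD and, almost surely, every limit point of $(\mu_n)$ lies in the closed convex hull of the QSDs. In particular, if there is only one QSD, then $(\mu_n)$ converges to it almost surely.
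\end{theo}

\begin{prop}[Uniqueness]\label{prop:unique}
Under $\mathbf{H_2}$, $\mathbf{H_3}$ and $\mathbf{H_4}$, there is at most one QSD.
\end{prop}

\begin{Rq}[Weaker assumptions]
The proof does not use that $U$ is open. It uses $\mathbf{H_4}$ only through its consequence
\begin{equation}\label{eq:div}
\sum_{n\ge0}\frac{\Psi(K^n\1)}{\|K^n\1\|_\infty}=\infty,
\end{equation}
which holds because $\sum_{n\ge0}C(n)\ge\int_0^\infty C(s)\,ds$. Convexity plays no role.
\end{Rq}

The convergence in law of the particle \cite[Theorem 2.6]{BCP} follows in a few lines.

\begin{coro}[Law of the particle]\label{cor:law}
Assume Hypothesis \ref{hyp:gamma}, $\mathbf{H_1}$ and $\mathbf{H_2}$. If $K$ has a unique QSD $\mu^\star$, then $X_n$ converges in distribution to $\mu^\star$.
\end{coro}

\section{Examples}\label{sec:examples}

\begin{exe}[No small set]
Let $\MM=\R/\mathbb Z$ and $Kf(x)=\frac12f(x+\alpha)$, with $\alpha$ irrational. A QSD is invariant under the rotation, so it is the Lebesgue measure. By Theorem \ref{th:limit}, the algorithm converges. Yet $\mathbf{H_3}$ fails, since $\sum_nK^n(x,\cdot)$ is carried by the orbit of $x$ and every nonempty open set meets two disjoint orbits.
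\end{exe}

\begin{exe}[Two states]\label{ex:two}
As in \cite[Section 3.1]{BCP}, let
$K=\left(\begin{smallmatrix}a&1-a\\0&b\end{smallmatrix}\right)$ with $a,b\in(0,1)$. The probability $(x,1-x)$ is a QSD exactly when $x=0$ or $x=(a-b)/(1-b)$. Theorem \ref{th:limit} therefore gives convergence for $a\le b$, and the critical case $a=b$ needs no separate estimate. For $a>b$, it confines the limit points to the segment between the two QSDs.
\end{exe}

\noindent\textbf{Outline of the proofs.}
Section \ref{sec:prelim} extends the identity displayed in the introduction to general weights. This is the only probabilistic step. Section \ref{sec:cm} derives complete monotonicity from it and identifies the extreme points. Section \ref{sec:proofs} concludes and proves uniqueness.

\section{Preliminaries}\label{sec:prelim}

For a real sequence $u=(u_k)_{k\ge0}$, write $\av{u}_n=S_n^{-1}\sum_{k=0}^n\eta_ku_k$. Under Hypothesis \ref{hyp:gamma} we have $S_n\ge\eta_0\sum_{k\le n}\gamma_k\to\infty$, so that
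\begin{equation}\label{eq:cesaro}
\liminf_n u_n\le\liminf_n\av{u}_n\le\limsup_n\av{u}_n\le\limsup_n u_n.
\end{equation}

\begin{lem}[Balance identity]\label{lem:balance}
Assume Hypothesis \ref{hyp:gamma}. For every bounded measurable $f$,
\begin{equation}\label{eq:balance}
\mu_n(f-Kf)-\frac1{S_n}\sum_{k=0}^n\eta_k\,q(X_k)\,\mu_k(f)\longrightarrow0\qquad a.s.
\end{equation}
\end{lem}

\begin{proof}
We may assume $\|f\|_\infty\le\frac12$. The left-hand side of \eqref{eq:balance} is $\av{u}_n$, where
\[
u_k=f(X_k)-K_{\mu_k}f(X_k)=\xi_k+f(X_k)-f(X_{k+1}),\qquad
\xi_k=f(X_{k+1})-K_{\mu_k}f(X_k).
\]
Since $|\xi_k|\le1$ and $\E[\xi_k\mid\FF_k]=0$, we have $\E[e^{t\xi_k}\mid\FF_k]\le\cosh t\le e^{t^2/2}$ for all $t$. Fix $a>0$ and set
\[
W_m=\sup_{n\ge m}\sum_{k=m}^n\gamma_k(\xi_k-a).
\]
With $\lambda=2a/\gamma_m$, we have $(\lambda\gamma_k)^2/2\le\lambda\gamma_ka$ for $k\ge m$. Hence $\exp\big(\lambda\sum_{k=m}^{n-1}\gamma_k(\xi_k-a)\big)$, $n\ge m$, is a positive $(\FF_n)$-supermartingale starting from $1$. The maximal inequality gives
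\[
\PE(W_m>r)\le e^{-2ar/\gamma_m}\qquad(r>0).
\]
For $r=a$ these bounds are summable in $m$, because $\gamma_m\ln m\to0$. So, almost surely, all the $W_m$ are finite and, by the Borel--Cantelli lemma, $\limsup_mW_m\le a$.

As $(\gamma_k)$ is non-increasing, summation by parts gives $\sum_{k=m}^n\gamma_k\big(f(X_k)-f(X_{k+1})\big)\le\gamma_m$. Writing $\eta_k=\gamma_k\sum_{m\le k}\eta_m$ and exchanging the sums, we get
\[
\sum_{k=0}^n\eta_k(u_k-a)=\sum_{m=0}^n\eta_m\sum_{k=m}^n\gamma_k(u_k-a)\le\sum_{m=0}^n\eta_m(W_m+\gamma_m).
\]
By \eqref{eq:cesaro}, $\limsup_n\av{u}_n\le2a$ almost surely. Let $a\to0$ along a sequence, and apply the same argument to $-f$.
\end{proof}

\section{Completely monotone measures}\label{sec:cm}

In this section we assume Hypothesis \ref{hyp:gamma} and $\mathbf{H_1}$. Let
\[
\CM=\{\mu\in\PP:\ \text{the signed measure }\mu(I-K)^j\text{ is nonnegative for all }j\ge0\}.
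\]
We call the elements of $\CM$ \emph{completely monotone}, because $\mu\in\CM$ means that the sequence $(\mu K^nf)_{n\ge0}$ is completely monotone for each bounded measurable $f\ge0$.

Fix a countable dense subset $D$ of the nonnegative continuous functions on $\MM$. A finite signed measure is nonnegative if and only if it is nonnegative on $D$. Thus $\CM$ is defined by the inequalities
\begin{equation}\label{eq:ineq}
\mu\big((I-K)^jf\big)\ge0\qquad(j\ge0,\ f\in D).
\end{equation}
The functions $(I-K)^jf$ are continuous by $\mathbf{H_1}$, so $\CM$ is compact and convex.

\begin{lem}[Limit points are completely monotone]\label{lem:cm}
Almost surely, all limit points of $(\mu_n)$ belong to $\CM$.
\end{lem}

\begin{proof}
Let $g$ be bounded and measurable, with $\liminf_n\mu_n(g)\ge0$ a.s. Since $0\le q\le1$, we also have $\liminf_nq(X_n)\mu_n(g)\ge0$ a.s. Then \eqref{eq:cesaro} and \eqref{eq:balance} give
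\[
\liminf_n\mu_n\big((I-K)g\big)\ge0\qquad a.s.
\]
Start from $g=f\in D$ and iterate. Almost surely, $\liminf_n\mu_n((I-K)^jf)\ge0$ for the countably many pairs $(j,f)$. On this event, every limit point of $(\mu_n)$ satisfies \eqref{eq:ineq}.
\end{proof}

\begin{lem}[Extreme points]\label{lem:extreme}
Every extreme point of $\CM$ is a QSD.
\end{lem}

\begin{proof}
Let $\mu$ be an extreme point of $\CM$ and $\theta=\mu K\1\in(0,1]$. Write $\mu=\alpha+\beta$ with $\alpha=\mu K$ and $\beta=\mu(I-K)$. For all $j\ge0$,
\[
\alpha(I-K)^j=\big(\mu(I-K)^j\big)K\ge0,\qquad\beta(I-K)^j=\mu(I-K)^{j+1}\ge0.
\]
In particular $\alpha$ and $\beta$ are measures, of masses $\theta$ and $1-\theta$. If $\theta=1$, then $\beta=0$ and $\mu K=\mu$. Otherwise $\mu$ is a proper convex combination of $\alpha/\theta\in\CM$ and $\beta/(1-\theta)\in\CM$. Extremality forces $\alpha/\theta=\mu$, that is, $\mu K=\theta\mu$.
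\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:limit}}
The Krein--Milman theorem \cite[Theorem 3.23]{Rudin} states that a nonempty compact convex subset of a Hausdorff locally convex space is the closed convex hull of its extreme points. We apply it to $\CM$, in the space of finite signed measures with the weak* topology. The set $\CM$ is nonempty by Lemma \ref{lem:cm}, since $(\mu_n)$ has limit points in the compact space $\PP$. By Lemma \ref{lem:extreme}, QSDs exist and $\CM$ is contained in their closed convex hull. Lemma \ref{lem:cm} now gives the assertion on limit points. If there is only one QSD, then almost surely $(\mu_n)$ has no other limit point, and so converges to it.\qed

\subsection{Proof of Proposition \ref{prop:unique} and Theorem \ref{th:main}}
Let $\Aa=\sum_{n\ge0}K^n$; we do not need this kernel to be finite. If $m$ is a nonzero finite measure, $\mathbf{H_3}$ provides a $j$ with $mK^j(U)>0$, and then
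\begin{equation}\label{eq:minor}
m\Aa\ \ge\ mK^j\sum_{n\ge1}K^n\ \ge\ c_m\Psi,\qquad\text{where }c_m=\epsilon\,mK^j(U)>0.
\end{equation}
Let $\mu$ and $\mu'$ be QSDs, with eigenvalues $\theta\ge\theta'$. We have $\theta<1$. Indeed, $\theta=1$ would give $\mu(\1-K^n\1)=0$ for all $n$, whereas $\sum_n(\1-K^n\1)>0$ everywhere by $\mathbf{H_2}$.

\smallskip
\noindent\textbf{Step 1} (Recurrence): \emph{the function $h=\sum_{n\ge0}\theta^{-n}K^n\1$ is infinite everywhere.}
Since $\theta^n=\mu K^n\1\le\|K^n\1\|_\infty$, \eqref{eq:div} gives $\Psi(h)=\infty$. By \eqref{eq:minor} with $m=\delta_x$, we get $\Aa h(x)=\infty$ for every $x$. But $Kh\le\theta h$, so $\Aa h\le h/(1-\theta)$.

\smallskip
\noindent\textbf{Step 2} (Subinvariance implies invariance): \emph{a finite measure $m$ with $mK\le\theta m$ satisfies $mK=\theta m$.}
For the measure $\rho=\theta m-mK$, a telescoping sum gives
\[
\sum_{n=0}^N\theta^{-n}\rho K^n\1=\theta\,m(\1)-\theta^{-N}mK^{N+1}\1\le\theta\,m(\1).
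\]
Hence $\rho(h)<\infty$, and $\rho=0$ by Step 1.

\smallskip
\noindent\textbf{Step 3} (Conclusion).
Step 2, applied to $\mu'$, shows that $\theta'=\theta$. The measure $m=\mu\wedge\mu'$ then satisfies $mK\le\mu K\wedge\mu'K=\theta m$, so $mK=\theta m$ by Step 2 again. Suppose that $\mu\ne\mu'$. Then $\mu-m$ and $\mu'-m$ are nonzero, mutually singular measures. Each of them solves $\nu K=\theta\nu$, hence $\nu=(1-\theta)\nu\Aa$. By \eqref{eq:minor}, both dominate a positive multiple of $\Psi$, which contradicts their singularity.

This proves Proposition \ref{prop:unique}. Together with Theorem \ref{th:limit}, it proves Theorem \ref{th:main}.\qed

\subsection{Proof of Corollary \ref{cor:law}}
For continuous $f$ with $\mu^\star(f)=0$, set $\ell(f)=\limsup_n|\E f(X_n)|$. We must show that $\ell(f)=0$. By \eqref{eq:algo}, Theorem \ref{th:limit} and dominated convergence,
\[
\E f(X_{n+1})-\E Kf(X_n)=\E[q(X_n)\mu_n(f)]\to0,
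\]
so $\ell(f)=\ell(Kf)$. As $Kf$ is again continuous with $\mu^\star(Kf)=0$, we obtain $\ell(f)=\ell(K^jf)\le\|f\|_\infty\|K^j\1\|_\infty$ for all $j$. The open sets $\{K^j\1<1\}$ increase and cover $\MM$, so $\|K^N\1\|_\infty<1$ for some $N$ by compactness. Therefore $\|K^{jN}\1\|_\infty\le\|K^N\1\|_\infty^j\to0$.\qed

\section{Extensions}\label{sec:ext}

\subsection{Other initial conditions}
The point $X_0$ may be random. One may also replace $\delta_{X_0}$ by any fixed probability in the definition of $\mu_n$. The proof that $\av{u}_n\to0$ is unaffected, and the left-hand side of \eqref{eq:balance} differs from $\av{u}_n$ by $O(1/S_n)$. All the results therefore remain true.

\subsection{Several QSDs}
A QSD with eigenvalue $\theta$ satisfies $\mu(I-K)^j=(1-\theta)^j\mu\ge0$, so $\CM$ is exactly the closed convex hull of the QSDs. Complete monotonicity alone thus cannot exclude mixtures, or tell which QSD is selected in a situation such as Example \ref{ex:two} with $a>b$. For finite chains, these questions are treated in \cite[Section 3.1]{BCP} and \cite{BBG}. Our argument gives no rate of convergence either; rates on finite spaces can be found in \cite{BC15,BGZ}.

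\end{document}
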